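\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\d}{\,\mathrm d}
\let\div\relax
\DeclareMathOperator{\div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\uE}{u_{\mathrm E}}
\newcommand{\uBL}{u_{\mathrm{BL}}^\nu}
\newcommand{\RE}{R_{\mathrm E}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\title[Exact dissipation at an outflow boundary]{Inviscid limit and exact dissipation at an outflow boundary, beyond the energy stability threshold}
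\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Leray--Hopf solutions of the Navier--Stokes equations with inflow and outflow, and a $C^1$ solution of the Euler equations. Let $U^n$ be the suction velocity and $W$ the slip of the Euler flow on the outflow boundary. We show that in the zero-viscosity limit the distance to the Euler flow and to the laminar boundary layer is controlled by the integral of $|W|(|W|-R_*U^n)_+^2$, where $R_*$ depends only on the dimension. In particular, if $|W|\le R_*U^n$, then the inviscid limit holds and the energy dissipation converges to $\frac12\iint U^n|W|^2$. The constant $R_*$ is strictly larger than the energy stability threshold of the suction layer, which is at least $18$ in three dimensions and at least $41$ in two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the vanishing viscosity limit for an incompressible fluid that enters a domain through one wall and leaves through another. At the exit a thin layer forms, and it dissipates energy at a rate that does not vanish with the viscosity. We ask how much energy is dissipated, and whether the layer stays attached to the wall.

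Let $\Omega\subset\R^d$, $d=2,3$, be a smooth bounded domain or a periodic channel. Its boundary is the union of two disjoint closed sets $\Gamma^+$ and $\Gamma^-$, and $n$ is the outer normal. The boundary velocity is the trace of a divergence-free field $U\in C^1([0,T];C^2(\bar\Omega))$, and $U^n=U\cdot n$ is negative on $\Gamma^+$ and positive on $\Gamma^-$. We compare a classical solution of the Euler system
\begin{equation}\label{euler}
\begin{cases}
\partial_t\uE+\uE\cdot\nabla\uE+\nabla p_{\mathrm E}=0,\quad \div\uE=0&\text{in }(0,T)\times\Omega,\\
\uE=U\text{ on }\Gamma^+,\quad \uE\cdot n=U^n\text{ on }\Gamma^-,\quad \uE(0)=\uE^0,
\end{cases}
\end{equation}
with Leray--Hopf solutions of the Navier--Stokes system
\begin{equation}\label{ns}
\begin{cases}
\partial_tu_\nu+u_\nu\cdot\nabla u_\nu+\nabla p_\nu=\nu\Delta u_\nu,\quad\div u_\nu=0&\text{in }(0,T)\times\Omega,\\
u_\nu=U\text{ on }\partial\Omega,\quad u_\nu(0)=u_\nu^0.
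\end{cases}
\end{equation}
We assume only that $u_\nu^0\to\uE^0$ in $L^2(\Omega)$. On $\Gamma^-$ the two solutions differ by the tangential field $W=U-\uE$, which we call the \emph{slip}.

For no-slip walls the validity of the inviscid limit is open. Kato \cite{K} showed that it is equivalent to the vanishing of the dissipation in a strip of width $\nu$. Vasseur and Yang \cite{VY1,VY2} bounded the possible separation from the Euler flow by the cube of the slip.

With suction, convergence for regular data was proved by Temam and Wang \cite{TW} in a channel and by Gie, Hamouda and Temam \cite{GHT} in curved domains, for flow normal to the wall. Mazzucato, Wang and Wei \cite{MWW} treated oblique inflow and outflow and obtained higher-order expansions. Their theorem assumes smooth compatible data with $W=0$ at $t=0$, and holds for a sufficiently short time. A steady problem with strong suction is treated in \cite{MWWWW}. For constant data in a channel, Doering, Spiegel and Worthing \cite{DSW} computed the laminar dissipation, found the range of angles in which the energy method proves stability, and bounded the dissipation at all angles.

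The setting above is that of Yang, Martinez, Mazzucato and Vasseur \cite{YMMV}. Let $\bar U$ and $\bar V$ be the maxima of $|U|$ and $|W|$ on $[0,T]\times\Gamma^-$, and let
\[
K=\exp\Big(2\int_0^T\|\nabla\uE\|_{L^\infty}\d t\Big).
\]
They proved that, as $\nu\to0$, the dissipation in $\Omega$ and in a strip of width $\nu/\bar U$ lies between $c_1|\Gamma^-|T\bar U\bar V^2$ and $c_2|\Gamma^-|T\bar U\bar V^2$. They also proved the same upper bound for $\|u_\nu-\uE\|_{L^\infty L^2}^2$. The constants depend on $K$, on $\bar V/\bar U$ and on a nondegeneracy ratio. Whether the inviscid limit holds at this regularity is left open there.

To state our result, let $z$ be the distance to $\Gamma^-$, and extend functions on $\Gamma^-$ constantly along normals. Let $\Gamma^-_\delta=\{z<\delta\}$, and let $\chi_0(z)$ be a fixed cutoff equal to $1$ near $z=0$. The laminar layer is
\[
\uBL=\chi_0(z)\,e^{-U^nz/\nu}\,W .
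\]
Its local Reynolds number is $|W|/U^n$. Its \emph{energy stability threshold} $\RE$ is defined on the half-space $H=\{(y',z):z>0\}$ by
\begin{equation}\label{RE}
\frac1\RE=\sup\bigg\{\frac{\int_He^{-z}f_1f_d}{\int_H|\nabla f|^2}:\ 0\ne f\in C_c^\infty(H;\R^d),\ \div f=0\bigg\}.
\end{equation}
We show in Lemma \ref{lem:threshold} that $18\le\RE\le64/3$ if $d=3$, and that $41<\RE<\infty$ if $d=2$.

\begin{theorem}\label{thm:main}
There are constants $R_*>\RE$ and $C_*$, depending only on $d$, with the following property. Fix $T>0$. Let $\uE\in C^1([0,T]\times\bar\Omega)$ solve \eqref{euler}, and let $u_\nu$ be Leray--Hopf solutions of \eqref{ns} with $u_\nu^0\to\uE^0$ in $L^2(\Omega)$. Set
\[
\mathcal E_\nu=\|u_\nu-\uE\|^2_{L^\infty(0,T;L^2(\Omega))}+\nu\|\nabla(u_\nu-\uBL)\|^2_{L^2((0,T)\times\Omega)} .
\]
Then
\begin{equation}\label{main1}
\limsup_{\nu\to0}\mathcal E_\nu\le C_*K\int_0^T\!\!\int_{\Gamma^-}|W|\,\big(|W|-R_*U^n\big)_+^2\d\sigma\d t .
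\end{equation}
If moreover $|W|\le R_*U^n$ on $[0,T]\times\Gamma^-$, then for small $\nu$
\begin{equation}\label{main2}
\mathcal E_\nu\le C\big(\|u_\nu^0-\uE^0\|_{L^2(\Omega)}^2+\nu\big)
\end{equation}
with $C$ independent of $\nu$, and for every $h>0$
\begin{align}
\lim_{\nu\to0}\int_0^T\!\!\int_{\Omega}\nu|\nabla u_\nu|^2\d x\d t&=\frac12\int_0^T\!\!\int_{\Gamma^-}U^n|W|^2\d\sigma\d t,\label{main3}\\
\lim_{\nu\to0}\int_0^T\!\!\int_{\Gamma^-_{h\nu}}\nu|\nabla u_\nu|^2\d x\d t&=\frac12\int_0^T\!\!\int_{\Gamma^-}U^n|W|^2\big(1-e^{-2hU^n}\big)\d\sigma\d t.\label{main4}
\end{align}
\end{theorem}

Thus the inviscid limit holds whenever $\arctan(U^n/|W|)$ is everywhere at least $3.2^\circ$ in three dimensions, or $1.4^\circ$ in two. No short time, compatibility of the initial data with the wall, or extra regularity is required. In this range the two-sided bounds of \cite{YMMV} become identities.

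Estimate \eqref{main1} holds at every angle. Its right side is at most $C_*K|\Gamma^-|T\bar V^3$, so it contains both upper bounds of \cite{YMMV}. It involves only the part of the wall where the threshold is exceeded, and it vanishes quadratically at the threshold.

\begin{remark}
For Reynolds numbers above $\RE$, the energy of a perturbation of the laminar layer can grow at a rate of order $1/\nu$. The usual argument, a corrector followed by Gr\"onwall's inequality, therefore stops at $\RE$. We pass this point by showing that a solution cannot stay close to the maximizers of \eqref{RE}. A small solution leaves them because they are not invariant under the linearized flow. A large one leaves them because their Reynolds stress drives a mean flow.

Global stability above the energy threshold has been studied for flows with a fixed period, by means of polynomial Lyapunov functionals \cite{GC,FGC,DCG}. Here the wall has size $1/\nu$ in units of the layer, so we need an estimate that is local and uniform in the amplitude. This is Proposition \ref{prop:local}.
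\end{remark}

\begin{remark}
The order $\nu$ in \eqref{main2} is optimal when $W\not\equiv0$. Indeed, $u_\nu-\uE-\uBL$ vanishes on $\Gamma^-$. By Poincar\'e's inequality and \eqref{main2}, its squared norm in $L^2((0,T)\times\Gamma^-_\nu)$ is $o(\nu)$, while that of $\uBL$ is comparable to $\nu$.
\end{remark}

\begin{remark}
The gap $R_*-\RE$ comes from a compactness argument, and we have no numerical value for it. We do not decide whether the inviscid limit holds for arbitrarily large $|W|/U^n$. At every angle, \eqref{main1} and the triangle inequality give a lower bound on the dissipation. When the right side of \eqref{main1} is large, however, this does not improve the lower bound of \cite{YMMV}.
\end{remark}

Section \ref{sec:prelim} introduces the corrector and the half-space model. Section \ref{sec:local} proves the local estimate, and Section \ref{sec:global} sums it over the boundary. This local-to-global plan follows \cite{VY1,YMMV}, although the local estimate is of a different kind. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and the bounds on $\RE$ in Appendix \ref{app}.

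\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the $L^2$ norm in space. A constant is \emph{universal} if it depends only on $d$. Other constants may depend on the data and on the function $a$ introduced below, but never on $\nu$. We always take $\nu$ small.

\subsection{Leray--Hopf solutions and relative energy}

A \emph{background} is a divergence-free field $b$, Lipschitz on $[0,T]\times\bar\Omega$, with $b=U$ on $\partial\Omega$. Its residual is
\[
\langle r_b,\zeta\rangle=\int_\Omega(\partial_tb+b\cdot\nabla b)\cdot\zeta+\nu\nabla b:\nabla\zeta .
\]
Let $v=u_\nu-b$. The weak form of \eqref{ns} says that $v\in C_{\mathrm w}([0,T];L^2)\cap L^2(0,T;H_0^1)$ is divergence free and that
\begin{multline}\label{weak}
\Big[\int_\Omega v\cdot\zeta\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Omega v\cdot\big(\partial_t+(b+v)\cdot\nabla\big)\zeta-(v\cdot\nabla b)\cdot\zeta-\nu\nabla v:\nabla\zeta\\
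-\int_{t_1}^{t_2}\langle r_b,\zeta\rangle
\end{multline}
for all divergence-free Lipschitz $\zeta$ vanishing on $\partial\Omega$. As in \cite{YMMV}, a \emph{Leray--Hopf solution} is a weak solution that satisfies, for $b=U$ and all $t\in[0,T]$,
\begin{equation}\label{energy}
\frac12\|v(t)\|^2+\nu\int_0^t\|\nabla v\|^2\le\frac12\|v(0)\|^2-\int_0^t\!\!\int_\Omega(v\cdot\nabla b)\cdot v-\int_0^t\langle r_b,v\rangle .
\end{equation}
Then \eqref{energy} holds for every background $b$. To see this, expand $\|(u_\nu-U)-(b-U)\|^2$ and evaluate the cross term by \eqref{weak} with $\zeta=b-U$. Taking $b=U$ and using Gr\"onwall's inequality, we also see that $u_\nu$ is bounded in $L^\infty(0,T;L^2)$ uniformly in $\nu$.

\subsection{The boundary layer corrector}

Let $\cN=\Gamma^-_{z_0}$ be a collar on which normal coordinates are smooth, with $\chi_0$ supported in $[0,z_0)$. Let $m=\nabla z$ be the inward normal. Set $\omega=\nu/(\nu+z)$ in $\cN$ and $\omega=0$ elsewhere, so that $\|\omega\|\le C\sqrt\nu$ and $z\omega\le\nu$. We often use Hardy's inequality $\int_0^l|f/z|^2\le4\int_0^l|f'|^2$, valid when $f(0)=0$, along normal segments.

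For a positive $a\in C^1([0,T];C^2(\Gamma^-))$, put $E_a=\chi_0(z)e^{-az/\nu}$. The corrector below is of the type used in \cite{K,TW,MWW}, regularized so that $W\in C^1$ suffices. Letting $a$ exceed $U^n$ is the idea of the background method \cite{DC,DSW}.

\begin{lemma}\label{lem:corr}
There is a divergence-free Lipschitz field $\Phi_a$, supported in the collar and equal to $W$ on $\Gamma^-$, such that
\begin{equation}\label{corr}
|\Phi_a-E_aW|\le Cz\omega,\qquad |\Phi_a|+|\partial_t\Phi_a|+\Big|\nabla\Phi_a+\frac a\nu E_aW\otimes m\Big|\le C\omega .
\end{equation}
The field $b=\uE+\Phi_a$ is a background, and for divergence-free $\zeta\in H^1_0(\Omega)$
\begin{equation}\label{res}
\langle r_b,\zeta\rangle=\int_\Omega(U^n-a)E_aW\cdot\partial_m\zeta+r_0\cdot\zeta+r_1:\nabla\zeta,
\end{equation}
where $|r_0|\le C\omega$ and $|r_1|\le C\nu$.
\end{lemma}

\begin{proof}
Extend $W$ to a $C^1$ function on $\R^{1+d}$, and let $\tilde W(t,x)$ be its space-time mollification at the scale $z(x)$. Then
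\[
|\tilde W-W|\le Cz,\qquad|\nabla_{t,x}\tilde W|\le C,\qquad|\nabla_{t,x}^2\tilde W|\le C/z .
\]
Let $\Psi_a=\chi_0(z)\,\nu(1-e^{-az/\nu})/a$. The function $\nu(1-e^{-az/\nu})/a$ and its first two derivatives in $a$ are $O(z\omega)$, and their derivatives in $z$ are $O(\omega)$. Hence $\nabla\Psi_a=E_am+\rho_a$ with
\[
|\Psi_a|+|\partial_t\Psi_a|+|\rho_a|\le Cz\omega,\qquad|\nabla_{t,x}\rho_a|\le C\omega .
\]
Define $\Phi_a=\div\big(\Psi_a(\tilde W\otimes m-m\otimes\tilde W)\big)$. It is divergence free because the matrix is skew. Since $m\cdot W=0$,
\begin{align*}
\Phi_a-E_aW={}&E_a(\mathrm{Id}-m\otimes m)(\tilde W-W)+(\rho_a\cdot m)\tilde W-(\rho_a\cdot\tilde W)m\\
&+\Psi_a\div(\tilde W\otimes m-m\otimes\tilde W).
\end{align*}
Each term is $O(z\omega)$ and has first derivatives $O(\omega)$. Also $\nabla E_a=-\frac a\nu E_am+O(\omega)$ and $\partial_tE_a=O(\omega)$. This proves \eqref{corr}.

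The Euler pressure does not contribute to $\langle r_b,\zeta\rangle$. Since $b\cdot m=-U^n+O(z)$,
\[
\partial_t\Phi_a+\Phi_a\cdot\nabla\uE+b\cdot\nabla\Phi_a=\frac{aU^n}\nu E_aW+O(\omega)=-\partial_m(U^nE_aW)+O(\omega).
\]
Moreover $\nu\nabla b=-aE_aW\otimes m+O(\nu)$. Integrating by parts along $m$ gives \eqref{res}.
\end{proof}

We call $a$ \emph{admissible} if $a\ge U^n$ and $|W|\le2\RE a$. From now on $a$ is admissible, $b=\uE+\Phi_a$ and $v=u_\nu-b$. We define the dissipation, the production and the cost of the corrector by
\[
\cD=\nu\|\nabla v\|^2,\qquad\cP_a=\int_\cN\frac a\nu E_a(W\cdot v)(m\cdot v),\qquad F_a=\int_0^T\!\!\int_{\Gamma^-}a(a-U^n)^2 .
\]
We also set $Y=\sup_{[0,T]}\|v\|$, which is bounded uniformly in $\nu$. By Hardy's inequality,
\begin{equation}\label{hardy}
\int_\Omega\omega\big(|v|+|v|^2\big)\le C\nu\|\nabla v\|=C\sqrt\nu\,\cD^{1/2}.
\end{equation}
Integration in $z$ gives $\int_0^T\|(a-U^n)E_aW\|^2\le4\RE^2\nu F_a$. So \eqref{energy} and Lemma \ref{lem:corr} yield
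\begin{multline}\label{rel}
\frac12\|v(t)\|^2+\int_0^t(\cD-\cP_a)\le\frac12\|v(0)\|^2+\int_0^t\|\nabla\uE\|_{L^\infty}\|v\|^2\\
+\big(2\RE F_a^{1/2}+C\sqrt\nu\big)\Big(\int_0^t\cD\Big)^{1/2}.
\end{multline}
The main task is to bound $\int(\cD-\cP_a)$ from below.

\subsection{The model layer in a half-space}

Let $\cH$ be the completion of $C_c^\infty(H;\R^d)$ in the norm $\|\nabla f\|$, and let $\cH_\sigma$ be its divergence-free subspace. On $\cH$ define
\[
D(f)=\|\nabla f\|^2,\qquad N(f)=\int_He^{-z}f_1f_d,\qquad Q=D-\RE N .
\]
By \eqref{RE}, density, and reflection in $y_1$, we have $|N|\le D/\RE$ on $\cH_\sigma$.

Let $\Pi$ be the orthogonal projection of $\cH$ onto $\cH_\sigma$. On a half-ball, every $h\in L^2$ of mean zero is the divergence of an $H_0^1$ field whose gradient has norm at most $C\|h\|$, with $C$ independent of the radius \cite[Section III.3]{G}. Apply this to $h=\div f$ for compactly supported $f$, and use density. We obtain $\|\nabla(f-\Pi f)\|\le C\|\div f\|$, and therefore
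\begin{equation}\label{proj}
|D(f)-D(\Pi f)|+|N(f)-N(\Pi f)|\le C\|\nabla f\|\,\|\div f\| .
\end{equation}

Take the Fourier transform in $y'$. For a frequency $k\neq0$ with $\kappa=|k|$, the divergence-free profiles form the space $\cH_k$ of fields
\begin{equation}\label{param}
f=\Big(\psi'\frac k\kappa+\phi\frac{k^\perp}\kappa,\ -i\kappa\psi\Big),\qquad\psi\in H_0^2(\R_+),\quad\phi\in H_0^1(\R_+).
\end{equation}
Here $k^\perp=(k_2,-k_1)$ if $d=3$, and $\phi$ is absent if $d=2$. The forms become
\begin{align*}
D_k&=\int_0^\infty|\psi''|^2+2\kappa^2|\psi'|^2+\kappa^4|\psi|^2+|\phi'|^2+\kappa^2|\phi|^2,\\
N_k&=\operatorname{Re}\int_0^\infty ie^{-z}(k_1\psi'+k_2\phi)\bar\psi .
\end{align*}
By Plancherel's theorem and continuity in $k$, the number $1/\RE$ is the supremum of $N_k/D_k$ over all $k\neq0$ and all profiles. In particular $Q_k=D_k-\RE N_k\ge0$.

\begin{lemma}\label{lem:threshold}
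The form $N_k$ is compact relative to $D_k$, and $|N_k|\le M(\kappa)D_k$, where
\[
M(\kappa)^2=\frac{\kappa^2(7+18\kappa+12\kappa^2)}{32(1+\kappa)^3(1+2\kappa)^4}\ \ (d=3),\qquad M(\kappa)^2=\frac{\kappa^2}{32(1+\kappa)^3(1+2\kappa)^2}\ \ (d=2).
\]
Moreover, $18\le\RE\le64/3$ if $d=3$, and $24\sqrt3\le\RE<\infty$ if $d=2$.
\end{lemma}

The proof is in Appendix \ref{app}. The lemma shows that $\ker Q_k$ is finite dimensional. It also gives universal $0<\kappa_0<\kappa_1$ such that
\begin{equation}\label{annulus}
D_k\le2Q_k\qquad\text{unless }\kappa_0\le|k|\le\kappa_1 .
\end{equation}

\section{Local behavior of the layer at the energy threshold}\label{sec:local}

The form $Q$ is nonnegative but not coercive. In this section we show that it becomes coercive, after integration in time, on approximate solutions of the Navier--Stokes equations. Constants $C$ are universal here, and any other dependence is shown by a subscript.

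Let $I=(-2,2)$, $J=(-1,1)$ and $S(z)=\RE e^{-z}$. A perturbation $g$ of the steady flow $Se_1-e_d$ with unit viscosity satisfies $\cL(g,\zeta)+\cB(g,\zeta)=0$ for divergence-free test fields $\zeta$, where
\begin{align*}
\cL(g,\zeta)&=\int_I\!\int_Hg\cdot(\partial_s+S\partial_1-\partial_z)\zeta+Sg_d\zeta_1-\nabla g:\nabla\zeta,\\
\cB(g,\zeta)&=\int_I\!\int_Hg\cdot(g\cdot\nabla)\zeta .
\end{align*}
We measure test fields by $\|\zeta\|_*=\|\zeta\|_{H^1(I;C^1)}$. For $\xi\in\R^{d-1}$ we put
\[
B_L(\xi)=\{|y'-\xi|<2L,\ 0<z<L\},\qquad A(\xi)=\|\nabla g\|_{L^2(I\times B_L(\xi))} .
\]

\begin{proposition}\label{prop:local}
For every $\delta>0$ there are $L\ge1$, $\eps_0>0$ and $C_\delta$ with the following property. Let $g\in L^2(I;\cH_\sigma)$, and let $G\subset\R^{d-1}$ be measurable. Suppose that for each $\xi\in G$ there is $\lambda>0$ such that
\begin{equation}\label{approx}
|\cL(g,\zeta)+\lambda\cB(g,\zeta)|\le\eps_0\big(A(\xi)+\lambda A(\xi)^2\big)\|\zeta\|_*
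\end{equation}
for all divergence-free $\zeta\in C_c^\infty(I\times B_L(\xi))$. Then
\[
\int_JD(g)\le C_\delta\int_IQ(g)+\delta\int_ID(g)+C_\delta\int_{\R^{d-1}\setminus G}A^2\d\xi .
\]
\end{proposition}

We begin with two lemmas on the linearized equation.

\begin{lemma}\label{lem:eig}
Let $k\ne0$ and $\Lambda\in\mathbb C$. If $f\in\ker Q_k$ and $e^{\Lambda s+ik\cdot y'}f(z)$ solves the linearized equation, then $f=0$.
\end{lemma}

\begin{proof}
Write $\Delta=\partial_z^2-\kappa^2$ and $\nabla=(ik,\partial_z)$. Since $Q_k\ge0$, the profile $f$ minimizes $Q_k$. So for some pressures $p$ and $q$,
\begin{align}
(\Lambda+ik_1S-\partial_z)f-Sf_de_1+\nabla p&=\Delta f,\label{lin}\\
-\tfrac12S(f_de_1+f_1e_d)+\nabla q&=\Delta f.\label{EL}
\end{align}
These are ordinary differential equations, and $f$ is smooth up to $z=0$. Suppose $f\ne0$. Pairing \eqref{lin} with $f$ gives $\operatorname{Re}\Lambda\,\|f\|^2=-Q_k(f)=0$, so $\Lambda$ is imaginary.

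If $d=3$, take the components of both equations along $k^\perp$. The second gives $\Delta\phi=-\frac{k_2}{2\kappa}Sf_d$. The first then becomes $(\Lambda+ik_1S-\partial_z)\phi+\Delta\phi=0$. Pairing with $\phi$ and taking real parts gives $\phi=0$. Hence $k_2f_d=0$, and since $f\ne0$ we get $k_2=0$.

In either dimension we may now write $f=\psi'e_1-ik_1\psi e_d$, after changing the sign of $\psi$ if necessary. Let $\varpi=\Delta\psi$. Since $S'=-S$, the curls of \eqref{lin} and \eqref{EL} are
\[
(\Lambda+ik_1S)\varpi-\varpi'-ik_1S\psi=\Delta\varpi,\qquad ik_1S\big(\psi'-\tfrac12\psi\big)=\Delta\varpi .
\]
Subtracting them gives
\begin{equation}\label{third}
\varpi'=(\Lambda+ik_1S)\varpi-ik_1S\big(\psi'+\tfrac12\psi\big).
\end{equation}
Recall that $\psi(0)=\psi'(0)=0$, so $\psi''(0)=\varpi(0)$. Differentiating \eqref{third} at $z=0$, we find
\[
\varpi''(0)=\big((\Lambda+ik_1\RE)^2-2ik_1\RE\big)\varpi(0).
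\]
The curl of \eqref{EL} gives instead $\varpi''(0)=\kappa^2\varpi(0)$. The number $(\Lambda+ik_1\RE)^2$ is real and $k_1\neq0$, so $\varpi(0)=0$. Thus $\psi$ solves the third-order equation \eqref{third} with zero Cauchy data. Hence $\psi=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:obs}
There are finitely many divergence-free fields $\zeta_i\in C_c^\infty(H)$ such that every $g\in L^2(I;\cH_\sigma)$ satisfies
\[
\int_JD(g)\le C\int_JQ(g)+C\int_{\R^{d-1}}\ell(y')^2\d y' .
\]
Here $\ell(y')^2$ is the sum over $i$ of the squared $H^{-1}(J)$ norms of the functionals $\eta\mapsto\cL\big(g,\eta(s)\zeta_i(\cdot-y')\big)$.
\end{lemma}

\begin{proof}
Choose $\beta_0\in C_c^\infty(\R^{d-1})$ whose Fourier transform has no zero in $\{|k|\le\kappa_1\}$. Choose a countable set of functions $p\in C_c^\infty(\R_+)$ that is dense in $H^2_0$. Enumerate the fields
\[
(e_j\partial_l-e_l\partial_j)\big(\beta_0(y')p(z)\big),\qquad1\le j<l\le d,
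\]
as $\zeta_1,\zeta_2,\dots$. By \eqref{param}, the profiles $\hat\zeta_i(k)$ span a dense subspace of $\cH_k$ whenever $0<|k|\le\kappa_1$.

Let $\cL_k$ be the sesquilinear form induced by $\cL$ at frequency $k$. By Plancherel's theorem and \eqref{annulus}, it suffices to find $n$ such that
\[
\int_JD_k(g)\le n\int_JQ_k(g)+n\sum_{i\le n}\big\|\cL_k\big(g,\,\cdot\;\hat\zeta_i(k)\big)\big\|^2_{H^{-1}(J)}
\]
for all $\kappa_0\le|k|\le\kappa_1$ and all $g\in L^2(J;\cH_k)$.

Suppose that for each $n$ this fails at some $k_n$ and $g_n$, normalized by $\int_JD_{k_n}(g_n)=1$. Along a subsequence, $k_n\to k$. Replacing $k_n$ by $k$ in \eqref{param} changes $g_n$ by $o(1)$ in $L^2(J;H^1)$. So we may assume that $g_n\rightharpoonup g$ in $L^2(J;\cH_k)$, that
\[
\int_JD_k(g_n)\to1,\qquad\int_JQ_k(g_n)\to0,
\]
and that $\cL_k(g_n,\cdot\;\hat\zeta_i(k))\to0$ in $H^{-1}(J)$ for every $i$.

Each moment $(g_n(s),\hat\zeta_i(k))_{L^2(\R_+)}$ is bounded in $L^2(J)$. Its derivative is the sum of a bounded sequence in $L^2(J)$ and a null sequence in $H^{-1}(J)$. So the moments converge strongly in $L^2(J)$. They separate the points of $\cH_k$, and the map $f\mapsto e^{-z/2}f$ is compact from $H_0^1$ to $L^2$. Hence for each $\tau>0$ there is $n_\tau$ such that
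\[
\|e^{-z/2}f\|\le\tau\|f\|_{H^1}+n_\tau\sum_{i\le n_\tau}|(f,\hat\zeta_i(k))|\qquad\text{for all }f\in\cH_k .
\]
Applying this to $g_n-g$ gives $\RE\int_JN_k(g)=\lim\RE\int_JN_k(g_n)=1$. Since $\int_JD_k(g)\le1$, we conclude that $g\ne0$ and that $g(s)\in\ker Q_k$ for almost every $s$. By density, $g$ also solves the linearized equation against all test profiles in $\cH_k$.

Testing with elements of the finite-dimensional space $\ker Q_k$ shows that $g'=\mathsf Mg$ for a linear map $\mathsf M$ of that space. The span of the values of $g$ is invariant under $\mathsf M$, so it contains an eigenvector $f$ of $\mathsf M$. On this span, $\mathsf M$ agrees with the linearized operator against all test profiles. Thus $f$ contradicts Lemma \ref{lem:eig}.
\end{proof}

We next bound $\ell$ using the nonlinear equation. Where $Q$ is small, the mean Reynolds stress controls the whole nonlinear term. This stress is detected by a slowly varying test field, which hardly sees the frequencies at which $Q$ degenerates.

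Fix $\vartheta\in C_c^\infty(I)$ with $0\le\vartheta\le1$ and $\vartheta=1$ on $J$. For $\alpha\in(0,1)$ let $\theta_\alpha(z)=1$ for $z\le1$, and $\theta_\alpha(z)=\vartheta(\alpha\log z)$ for $z\ge1$. Then $|\theta_\alpha'|\le C\alpha/z$ and $(1-\theta_\alpha^2)e^{-z}\le C\alpha/z^2$.

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let the fields $\zeta_i$ of Lemma \ref{lem:obs} be supported in $\{|y'|<\rho,\ z<\rho\}$. We take $\alpha$ with $e^{1/\alpha}\ge\rho$, and $L\ge\alpha^{-1}e^{2/\alpha}$. Fix a smooth $\beta$ supported in the unit ball of $\R^{d-1}$ with $\int\beta^2=1$, and let $\beta_\xi(y')=\beta((y'-\xi)/L)$. Write $\langle F\rangle=L^{1-d}\int F(\xi)\d\xi$. Then $\langle\beta_\xi(y')^2\rangle=1$ and $\langle A^2\rangle\le C\int_ID(g)$.

\emph{Step 1: localization of $Q$.} Let $g_\xi=\beta_\xi\theta_\alpha g$ and $q(\xi)=\int_I\vartheta(s)Q(g_\xi)\d s$. Since $|\nabla(\beta_\xi\theta_\alpha)|\le C\alpha/z$, Hardy's inequality gives, at almost every time,
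\begin{equation}\label{comm}
\|\nabla g_\xi-\beta_\xi\theta_\alpha\nabla g\|+\|\div g_\xi\|\le C\alpha\|\nabla g\|_{L^2(B_L(\xi))} .
\end{equation}
By \eqref{proj}, $q\ge-C\alpha A^2$. Averaging in $\xi$ gives $\langle q\rangle\le\int_IQ(g)+C\alpha\int_ID(g)$. Therefore
\begin{equation}\label{qplus}
\langle q_+\rangle\le\int_IQ(g)+C\alpha\int_ID(g).
\end{equation}

\emph{Step 2: the mean Reynolds stress.} Let $\Psi(z)=\vartheta(\alpha\log z)e^{-z}$ and
\[
Z_\xi=\vartheta(s)\,(e_1\partial_z-e_d\partial_1)\big(\beta_\xi^2\Psi\big).
\]
This field is divergence free, it is supported in $I\times B_L(\xi)$, and $\|Z_\xi\|_*\le C_\alpha$. We have
\[
z^2|\Psi''-\theta_\alpha^2e^{-z}|\le C\alpha,\qquad z^2(|\Psi|+|\Psi'|)\le C .
\]
Each horizontal derivative of $\beta_\xi$ gains a factor $1/L\le\alpha$. So by Hardy's inequality
\[
\Big|\cB(g,Z_\xi)-\int_I\vartheta N(g_\xi)\Big|\le C\alpha A^2 .
\]
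Since $D=Q+\RE N$, it follows that
\begin{equation}\label{stress}
\int_JD(g_\xi)\le q_+(\xi)+\RE\cB(g,Z_\xi)+C\alpha A^2 .
\end{equation}

\emph{Step 3: the mean flow.} Let $\ell_0(\xi)=\cL(g,Z_\xi)$, and move all derivatives onto $Z_\xi$. Then $\ell_0$ is a finite sum of horizontal convolutions of $g$ with derivatives of $\beta^2(\cdot/L)$. Each is integrated against a smooth, compactly supported function of $(s,z)$ that does not depend on $L$. Hence
\[
|\hat\ell_0(k)|\le C_\alpha L^{d-1}(1+L|k|)^{-d}\Big(\int_ID_k(\hat g(k))\Big)^{1/2}.
\]
We use \eqref{annulus} for $|k|<\kappa_0$, and the decay of the prefactor for $|k|\ge\kappa_0$. This gives
\begin{equation}\label{mean}
\int\ell_0^2\d\xi\le C_\alpha L^{2d-2}\int_IQ(g)+C_\alpha L^{-2}\int_ID(g).
\end{equation}

\emph{Step 4: three cases.} Let $X(\xi)=\int\beta_\xi^2\ell^2\d y'$, so that $\langle X\rangle=\int\ell^2$. By Poincar\'e's inequality, $\ell(y')^2$ is at most $C$ times the integral of $|\nabla g|^2$ over $J\times\{|\cdot-y'|<\rho,\ z<\rho\}$. Over a distance $\rho$, the function $\beta_\xi^2$ varies by at most $C\rho/L\le C\alpha$. With \eqref{comm} we obtain
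\begin{equation}\label{X}
X\le CA^2,\qquad X\le C\int_JD(g_\xi)+C\alpha A^2 .
\end{equation}

If $\xi\notin G$, we use the first bound in \eqref{X}.

If $\xi\in G$ and $\cB(g,Z_\xi)\le\alpha A^2$, then \eqref{stress} and \eqref{X} give $X\le C(q_++\alpha A^2)$.

Finally, suppose $\xi\in G$ and $\cB(g,Z_\xi)>\alpha A^2$. Then \eqref{approx} with $\zeta=Z_\xi$ gives
\[
\alpha\lambda A^2\le|\ell_0|+C_\alpha\eps_0(A+\lambda A^2).
\]
If $\eps_0$ is small in terms of $\alpha$, this yields $\lambda A^2\le C_\alpha(|\ell_0|+\eps_0A)$. Now use \eqref{approx} with $\zeta=\eta\zeta_i(\cdot-y')$, where $|y'-\xi|<L$ and $\eta\in C_c^\infty(J)$. Since $|\cB(g,\zeta)|\le CA^2\|\eta\|_{H^1}$, we get $\ell(y')\le C(\lambda A^2+\eps_0A)$. Therefore
\[
X\le C_\alpha L^{d-1}\big(\ell_0^2+\eps_0^2A^2\big),
\]
a bound that no longer involves $\lambda$.

We average the three bounds and insert \eqref{qplus} and \eqref{mean}. Lemma \ref{lem:obs} then gives
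\[
\int_JD(g)\le C_{\alpha,L}\int_IQ(g)+\big(C\alpha+C_\alpha L^{-2}+C_\alpha L^{d-1}\eps_0^2\big)\int_ID(g)+C\int_{\R^{d-1}\setminus G}A^2 .
\]
Choose $\alpha$ small, then $L$ large, then $\eps_0$ small.
\end{proof}

\section{Boundary production estimates}\label{sec:global}

We now return to $\Omega$ and bound the production term in \eqref{rel}.

\begin{proposition}\label{prop:global}
There are universal constants $R_*\in(\RE,2\RE)$ and $C_0$ with the following property. If $a$ is admissible and $|W|\le R_*a$, then for small $\nu$ and all $t\in[0,T]$
\[
\int_0^t\cD\le C_0\int_0^t(\cD-\cP_a)+C_0F_a+C(\sqrt\nu\,Y+\nu).
\]
\end{proposition}

We write $R_*=(1+\varrho)\RE$, with $\varrho\in(0,\frac12]$ to be chosen. We also use a parameter $\eps$, which is small in terms of $\varrho$ and the data, and we take $\nu$ small in terms of $\eps$. Constants do not depend on $\eps$ or $\varrho$ until these have been fixed.

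\subsection{Localization and rescaling}

Choose points $x_j\in\Gamma^-$ and smooth functions $\varphi_j$ on $\Gamma^-$ with $\sum\varphi_j^2=1$, each supported within distance $\eps$ of $x_j$. We may assume that the balls $\Sigma_j\subset\Gamma^-$ of radius $3\eps$ about $x_j$ have overlap bounded independently of $\eps$. Let $\cN_j$ be the part of the collar above $\Sigma_j$, and let $\chi_j=\varphi_j\,\theta_\eps(z/\nu)$. For small $\nu$ we have $|\nabla\chi_j|\le C\eps/(\nu+z)$. Put
\[
\cD_j=\nu\|\nabla(\chi_jv)\|^2,\qquad\cP_j=\int\chi_j^2\frac a\nu E_a(W\cdot v)(m\cdot v),\qquad\cG_j=\nu\|\nabla v\|_{L^2(\cN_j)}^2 .
\]
Hardy's inequality gives
\begin{equation}\label{sum}
\sum\cG_j\le C\cD,\qquad\sum\cD_j\le(1+C\eps)\cD,\qquad\Big|\cP_a-\sum\cP_j\Big|\le C\eps\cD .
\end{equation}

Fix $j$ and a time $t_0$, and set
\[
a_0=a(t_0,x_j),\qquad h=\nu/a_0^2,\qquad R=|W(t_0,x_j)|/a_0\le R_* .
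\]
Choose orthonormal coordinates in which $x_j=0$, $m(x_j)=e_d$ and $W(t_0,x_j)=Ra_0e_1$. Let $a_0c$ be the tangential part of $\uE(t_0,x_j)$. Let $\Xi(y',z)$ be the normal coordinates built on the representation of $\Gamma^-$ as a graph over its tangent plane. On the preimage of $\cN_j\cap\{z<\eps\}$ we have $\nabla\Xi=\mathrm{Id}+O(\eps)$.

We pass to wall units in a frame moving with the Euler flow:
\[
t=t_0+hs,\qquad x=\Xi\big(\nu(y+sc)/a_0\big),\qquad w(s,y)=v(t,x)/a_0 .
\]
Let $\chi$ be $\chi_j$ in these variables, and let $g=\Pi(\chi w)$. Let $\Theta(s)$ be the integral of $|\nabla w|^2$ over the region corresponding to $\cN_j\cap\{z<\eps\}$. For $|s|\le2$,
\[
|\div w|\le C\eps|\nabla w|,\qquad|\nabla_{s,y}\chi|\le C\eps/(1+z).
\]
Consequently
\begin{equation}\label{gw}
\|\nabla(g-\chi w)\|\le C\eps\,\Theta^{1/2}.
\end{equation}
Freezing $a$, $W$ and $m$ at $(t_0,x_j)$ changes the coefficient of $v\otimes v$ in $\cP_j$ by at most $C\eps\nu/z^2$. With $\varsigma=a_0^2(\nu/a_0)^d$, Hardy's inequality and \eqref{proj} give, for almost every $s$,
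\begin{equation}\label{freeze}
h\cD_j=\varsigma\big(D(g)+O(\eps)\Theta\big),\qquad h\cP_j=\varsigma\big(RN(g)+O(\eps)\Theta\big),\qquad\varsigma\Theta\le2h\cG_j .
\end{equation}
We can therefore fix $C_1$, depending on the data, such that
\begin{equation}\label{Qj}
\cQ_j:=(1+\varrho)\cD_j-\cP_j+C_1\eps\cG_j\ \ge\ \frac\varsigma h\big((1+\varrho)D(g)-RN(g)\big)\ \ge\ 0 .
\end{equation}
Let $\cQ=(1+2\varrho)\cD-\cP_a$. For $\eps$ small in terms of $\varrho$, \eqref{sum} and \eqref{Qj} imply
\begin{equation}\label{Qsum}
0\le\sum\cQ_j\le\cQ,\qquad\cD\le\sum\cD_j+\cQ .
\end{equation}

The estimates \eqref{sum} and \eqref{freeze} do not use the equation for $v$, so they also hold with $4a$ in place of $a$. In that case $R\le\RE/2$, and we obtain
\begin{equation}\label{4a}
|\cP_{4a}|\le\tfrac58\cD .
\end{equation}

\subsection{Interior time intervals}

\begin{lemma}\label{lem:cell}
There are universal constants $\varrho_0\in(0,\frac12]$ and $C_2$ such that the following holds for $\varrho\le\varrho_0$. Suppose $I_0=t_0+hI\subset(0,T)$. Let $J_0=t_0+hJ$ and $\gamma=\sup_{I_0\times\Sigma_j}(1-U^n/a)$. Then
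\[
\int_{J_0}\cD_j\le\int_{I_0}\Big(C_2\cQ_j+\frac1{40}\cD_j+C\eps\cG_j\Big)+C_2\Big(\gamma^2+\frac{\nu^2}{\eps^2}\Big)\int_{I_0}\!\int_{\Gamma^-}\varphi_j^2a^3 .
\]
\end{lemma}

\begin{proof}
Take $L$ and $\eps_0$ from Proposition \ref{prop:local} with $\delta=1/40$. They are universal.

If $R<(1-\varrho_0)\RE$, then $(1+\varrho)D(g)-RN(g)\ge\varrho_0D(g)$, and the claim follows from \eqref{freeze} and \eqref{Qj}. So we assume $|R-\RE|\le\varrho_0\RE$. Then
\begin{equation}\label{QQ}
(1+\varrho)D(g)-RN(g)\ge\frac R\RE Q(g)\ge\frac12Q(g).
\end{equation}

\emph{Step 1: the equation in wall units.} Consider a cylinder $I\times B_L(\xi)$ whose closure meets the support of $\chi$. For small $\nu$ it lies in the region covered by the chart. Let $A_w$ be the $L^2$ norm of $\nabla w$ on it. By \eqref{corr}, on this cylinder
\[
\Big|\frac b{a_0}-c+e_d-Re^{-z}e_1\Big|\le\gamma+C\eps,\qquad\Big|\frac\nu{a_0^2}\nabla_xb+Re^{-z}e_1\otimes e_d\Big|\le C\eps .
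\]
Let $\zeta$ be a divergence-free test field supported in the cylinder. Its Piola transform $(\det\nabla\Xi)^{-1}(\nabla\Xi)\zeta$ is divergence free in $x$, so it may be used in \eqref{weak}. In wall units, this field and its first derivatives differ from those of $\zeta$ by at most $C\eps(|\zeta|+|\nabla_{s,y}\zeta|)$. The time derivative becomes $\partial_s-c\cdot\nabla$, which cancels the drift $c$ in $b/a_0$. The first coefficient in \eqref{res} becomes at most a universal multiple of $\gamma$, and the other two become $O(\nu)$. Using Poincar\'e's inequality in $z$, we obtain
\begin{equation}\label{weq}
|\cL(w,\zeta)+\cB(w,\zeta)|\le\Big(C_3\big((|R-\RE|+\gamma)A_w+\gamma\big)+C\eps(A_w+A_w^2)+C\nu\Big)\|\zeta\|_*,
\end{equation}
where $C_3$ is universal.

\emph{Step 2: the good set.} Let $\mu(\xi)$ be the value of $\chi$ at $s=0$, $y=(\xi,0)$. Put
\[
e(\xi)=\|\nabla(g-\mu(\xi)w)\|_{L^2(I\times B_L(\xi))},
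\]
where $\mu w$ means $0$ if $\mu=0$. On each cylinder, $|\chi-\mu|+|\nabla\chi|\le C\eps$. With \eqref{gw}, this gives $\int e^2\d\xi\le C\eps^2\int_I\Theta$. For a universal $M_0$ to be chosen, define
\[
G=\big\{\xi:\ e<\sqrt\eps\,A\ \text{ and }\ A\ge\mu\,(M_0\gamma+\nu/\eps)\big\}.
\]
For $\xi\in G$ we have $\mu>0$ and $\mu A_w\le2A$. With $\lambda=1/\mu$ we also have
\[
\gamma A\le\lambda A^2/M_0,\qquad\gamma\mu\le A/M_0,\qquad\nu\mu\le\eps A .
\]
Multiply \eqref{weq} by $\mu$. Its left side becomes $|\cL(\mu w,\zeta)+\lambda\cB(\mu w,\zeta)|$. Replacing $\mu w$ by $g$ costs at most $C(e+\lambda eA)\|\zeta\|_*$. Hence
\[
|\cL(g,\zeta)+\lambda\cB(g,\zeta)|\le\Big(2C_3\big(\varrho_0\RE+M_0^{-1}\big)+C\sqrt\eps\Big)(A+\lambda A^2)\|\zeta\|_* .
\]
Fix $\varrho_0$ and $M_0$ so that $2C_3(\varrho_0\RE+M_0^{-1})\le\eps_0/2$. Then \eqref{approx} holds on $G$ for small $\eps$.

\emph{Step 3: conclusion.} By the definition of $G$,
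\[
\int_{\R^{d-1}\setminus G}A^2\le C\eps\int_I\Theta+2\Big(M_0^2\gamma^2+\frac{\nu^2}{\eps^2}\Big)\int\mu^2\d\xi .
\]
A change of variables gives $\varsigma\int\mu^2\d\xi\le\int_{I_0}\int_{\Gamma^-}\varphi_j^2a^3$. We apply Proposition \ref{prop:local} and multiply by $\varsigma$. The lemma then follows from \eqref{freeze}, \eqref{Qj} and \eqref{QQ}.
\end{proof}

\subsection{Initial and final time intervals}

Lemma \ref{lem:cell} does not reach the ends of $[0,t]$. There we use a cruder bound.

\begin{lemma}\label{lem:ends}
For $0\le t_1<t_2\le T$,
\[
\int_{t_1}^{t_2}\cD\le4\int_{t_1}^{t_2}\cQ+C(\sqrt\nu\,Y+t_2-t_1).
\]
\end{lemma}

\begin{proof}
Use $\zeta=\Phi_a-\Phi_{4a}$ in \eqref{weak}. It vanishes on $\partial\Omega$, and \eqref{corr} gives
\[
|\zeta|+|\partial_t\zeta|+(\nu+z)|\nabla\zeta|\le C\omega,\qquad|b|+z|\nabla b|\le C\ \text{ in }\cN .
\]
By \eqref{corr} and \eqref{hardy},
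\[
\int_\Omega v\cdot(v\cdot\nabla)\zeta=\cP_{4a}-\cP_a+O(\cD^{1/2}).
\]
By Hardy's inequality, the space integrals that are linear in $v$ on the right of \eqref{weak} are at most $C\|\omega\|\|\nabla v\|\le C\cD^{1/2}$. By \eqref{res}, $|\langle r_b,\zeta\rangle|\le C$. The left side of \eqref{weak} is at most $C\sqrt\nu\,Y$ in absolute value. With \eqref{4a} and Young's inequality, we get
\[
\int_{t_1}^{t_2}\cP_a\le\frac34\int_{t_1}^{t_2}\cD+C(\sqrt\nu\,Y+t_2-t_1).
\]
Since $\cQ\ge\cD-\cP_a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:global}]
Let $\varrho\le\varrho_0$ and $\tau=3\nu/\min a^2$. For each $j$ define times by
\[
t_0=0,\qquad t_{n+1}=t_n+h_n,\qquad h_n=\nu/a(t_n,x_j)^2 .
\]
We keep those $n$ for which $t_n+h_nI\subset(0,t)$. Since $h_{n+1}/h_n=1+O(\nu)$, each time lies in at most five of these intervals. The corresponding intervals $t_n+h_nJ$ cover $(\tau,t-\tau)$.

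Sum Lemma \ref{lem:cell} over $n$ and $j$. If $a\equiv U^n$, then every $\gamma$ is zero. Otherwise $F_a>0$, and by uniform continuity the terms containing $\gamma$ add up to at most $10C_2F_a$ for small $\eps$. Using \eqref{sum} and \eqref{Qsum}, we find for $t>2\tau$, small $\eps$ and small $\nu$ that
\[
\int_\tau^{t-\tau}\cD\le(5C_2+1)\int_0^t\cQ+\frac14\int_0^t\cD+10C_2F_a+\nu .
\]
The rest of $[0,t]$, or all of it if $t\le2\tau$, consists of two intervals of length at most $\tau$. We apply Lemma \ref{lem:ends} to them and recall that $\cQ\ge0$. This gives
\[
\int_0^t\cD\le C_4\int_0^t\cQ+C_4F_a+C(\sqrt\nu\,Y+\nu),
\]
where $C_4$ is universal and does not depend on $\varrho$.

Now fix $\varrho=\min\{\varrho_0,1/(4C_4)\}$, and then fix $\eps$. Since $\cQ=\cD-\cP_a+2\varrho\cD$, the term $2\varrho C_4\int_0^t\cD$ can be absorbed on the left. The proposition follows with $C_0=2C_4$.
\end{proof}

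\section{Proof of main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $R_*$ be given by Proposition \ref{prop:global}, and let $a_*=\max\{U^n,|W|/R_*\}$. Take any $a\in C^1([0,T];C^2(\Gamma^-))$ with $a\ge a_*$. Insert the proposition into \eqref{rel} and use Young's inequality. For all $t\in[0,T]$,
\[
\|v(t)\|^2+\frac1{C_0}\int_0^t\cD\le\|v(0)\|^2+2\int_0^t\|\nabla\uE\|_{L^\infty}\|v\|^2+C_5F_a+C(\sqrt\nu\,Y+\nu),
\]
with $C_5$ universal. Gr\"onwall's inequality gives
\[
Y^2+\frac1{C_0}\int_0^T\cD\le2K\Big(\|v(0)\|^2+C_5F_a+C(\sqrt\nu\,Y+\nu)\Big).
\]
By Young's inequality, the term containing $\sqrt\nu\,Y$ is at most $\frac12Y^2+C\nu$.

We have $u_\nu-\uE=v+\Phi_a$ with $\|\Phi_a\|\le C\sqrt\nu$, and $u_\nu-\uBL=v+\uE+(\Phi_a-\uBL)$. Moreover,
\[
\frac1\nu\int_0^\infty\big(ae^{-az/\nu}-U^ne^{-U^nz/\nu}\big)^2\d z=\frac{(a-U^n)^2}{2(a+U^n)} .
\]
So \eqref{corr} gives $\nu\int_0^T\|\nabla(\Phi_a-\uBL)\|^2\le2R_*^2F_a+C\nu$. Altogether, with a universal $C_6$,
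\begin{equation}\label{final}
\mathcal E_\nu\le C_6K\big(\|u_\nu^0-\uE^0\|^2+F_a\big)+C\nu .
\end{equation}

Let $\nu\to0$ in \eqref{final}, and then let $a\to a_*$ uniformly from above. Since
\[
a_*(a_*-U^n)^2=R_*^{-3}|W|\,\big(|W|-R_*U^n\big)_+^2,
\]
we obtain \eqref{main1}.

If $|W|\le R_*U^n$, we may take $a=U^n$. Then $F_a=0$, and \eqref{final} is \eqref{main2}. In particular $\sqrt\nu\,\nabla(u_\nu-\uBL)\to0$ in $L^2((0,T)\times\Omega)$. So the limits in \eqref{main3} and \eqref{main4} may be computed with $\uBL$ in place of $u_\nu$. They follow from $\nabla\uBL=-\nu^{-1}U^nE_{U^n}W\otimes m+O(\omega)$ and
\[
\int_0^{h\nu}\frac{(U^n)^2}\nu e^{-2U^nz/\nu}\d z=\frac{U^n}2\big(1-e^{-2hU^n}\big).\qedhere
\]
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:threshold}}\label{app}

Let $\mathsf N$ be the self-adjoint operator representing $N_k$ in the inner product $D_k$. We compute its Hilbert--Schmidt norm. Choose real orthonormal bases $(\psi_i)$ and $(\phi_i)$ for the two parts of $D_k$. The sums
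\[
G(z,z')=\sum\psi_i(z)\psi_i(z'),\qquad\tilde G(z,z')=\sum\phi_i(z)\phi_i(z')
\]
are the Green functions of $(\partial_z^2-\kappa^2)^2$ on $H_0^2$ and of $\kappa^2-\partial_z^2$ on $H_0^1$. With $u=|z-z'|$ and $r=2\min\{z,z'\}$, they are
\begin{align*}
G&=\frac{e^{-\kappa u}}{4\kappa^3}\Big[(1+\kappa u)\big(1-(1+\kappa r)e^{-\kappa r}\big)-\tfrac12\kappa^2r^2e^{-\kappa r}\Big],\\
\tilde G&=\frac{e^{-\kappa u}}{2\kappa}\big(1-e^{-\kappa r}\big).
\end{align*}
Up to sign and conjugation, the nonzero matrix entries of $\mathsf N$ are
\[
\frac{ik_1}2\int e^{-z}(\psi_j'\psi_l-\psi_j\psi_l')\qquad\text{and}\qquad\frac{ik_2}2\int e^{-z}\phi_j\psi_l .
\]
The second family appears twice, and it is absent if $d=2$. Summing squares gives
\[
\|\mathsf N\|_{\mathrm{HS}}^2=\frac{k_1^2}{2\kappa^2}I_1+\frac{k_2^2}{2\kappa^2}I_2,
\]
where
\[
I_1=\kappa^2\iint e^{-z-z'}\big(G\,\partial_z\partial_{z'}G-\partial_zG\,\partial_{z'}G\big),\qquad I_2=\kappa^2\iint e^{-z-z'}G\tilde G .
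\]

Put $p=1+\kappa$ and $q=1+2\kappa$. For $z<z'$, differentiation gives
\[
G\,\partial_z\partial_{z'}G-\partial_zG\,\partial_{z'}G=\frac{\sinh^2\kappa z-\kappa^2z^2}{4\kappa^4}\,e^{-2\kappa z'} .
\]
Hence
\[
I_1=\frac1{2\kappa^2q}\int_0^\infty e^{-2pz}(\sinh^2\kappa z-\kappa^2z^2)\d z=\frac1{2\kappa^2q}\Big(\frac{\kappa^2}{4pq}-\frac{\kappa^2}{4p^3}\Big)=\frac{\kappa^2}{8p^3q^2} .
\]
For $I_2$, we have $z+z'=u+r$, and the integral over both orderings of $z,z'$ becomes $\int_0^\infty\int_0^\infty\mathrm du\d r$. Thus
\[
I_2=\frac1{8\kappa^2}\bigg[\frac{1+3\kappa}{q^2}\cdot\frac{\kappa^3(3+4\kappa)}{p^2q^2}-\frac{\kappa^2}q\Big(\frac1{p^3}-\frac1{q^3}\Big)\bigg]=\frac{\kappa^2(7+18\kappa+12\kappa^2)}{8p^3q^4} .
\]
In particular $\mathsf N$ is compact and nonzero, and $I_1\le I_2$.

Complex conjugation of $(\psi,\phi)$ preserves $D_k$ and reverses the sign of $N_k$. So the spectrum of $\mathsf N$ is symmetric about $0$. It follows that $\RE<\infty$ and that $\|\mathsf N\|^2\le\frac12\|\mathsf N\|^2_{\mathrm{HS}}$. The right side is at most $I_2/4$ if $d=3$, and equals $I_1/4$ if $d=2$. These are the stated values of $M(\kappa)^2$.

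If $d=2$, the maximum of $M^2$ is $1/1728$, attained at $\kappa=1/2$. So $\RE\ge24\sqrt3$.

If $d=3$, the inequality $M\le1/18$ follows from the identity
\begin{multline*}
8p^3q^4-81\kappa^2(7+18\kappa+12\kappa^2)=(8+36\kappa)(1-6\kappa^2)^2+\kappa(52-63\kappa+276\kappa^3)\\
+6\kappa^3+48\kappa^5+640\kappa^6+128\kappa^7 .
\end{multline*}
Indeed, $52-63\kappa+276\kappa^3>0$ both when $\kappa\le\frac12$, where $63\kappa<52$, and when $\kappa\ge\frac12$, where $276\kappa^2>63$. Finally, take $k=(0,\frac12)$, $\psi=iz^2e^{-z/2}$ and $\phi=2ze^{-z/2}$. Then $D_k=8$ and $N_k=3/8$, so $\RE\le64/3$. \qed

\end{document}
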